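\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\db{\bar{\rm d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}
\def\sm{\mathsf{m}}
\def\one{\mathbf{1}}
\def\eps{\epsilon}

\title{Optimal Rate and Gaussian Fluctuations for Point Vortices with Environmental Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

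\begin{document}
\maketitle

\begin{abstract}
We consider $N$ point vortices, or planar Coulomb particles, driven only by an environmental noise of correlation length $\ell$. The interaction is not regularized, and no relation between $N$ and $\ell$ is imposed. For Kraichnan noise on high modes, the empirical measure converges to the solution of the 2D Navier-Stokes (or nonlinear Fokker-Planck) equation at the optimal rate $N^{-1/2}+\ell^2$. We identify the Gaussian fluctuations in every regime. If $N\ell^4\to0$, they are those of independent Brownian noises. If $N\ell^4\to\infty$, they are driven by a stochastic backscatter proportional to the vorticity gradient. Both noises appear at the transition.
\end{abstract}

\tableofcontents

\section{Introduction}

We study $N$ particles in the plane which interact through a singular kernel $K$ and are carried by a common random velocity field:
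\begin{equation}\label{IPS}
\d X^i_t=\frac1N\sum_{j\neq i}K(X^i_t-X^j_t)\,\d t+W_\ell(\d t,X^i_t),\quad 1\le i\le N.
\end{equation}
The main example of $K$ is the Biot-Savart kernel. The \emph{environmental noise} $W_\ell$ is white in time, divergence free, and correlated in space over a length $\ell$. In the classical stochastic vortex model the last term is instead $\sqrt{2\nu}\,\d W^i_t$, with independent Brownian motions. That model converges to the 2D Navier-Stokes equation \cite{Osada,FHM}, at the rate $N^{-1/2}$ \cite{JW}, with Gaussian fluctuations \cite{WZZ}. But nearby vortices should not feel independent forces, as was pointed out in \cite{FHM}. One therefore wants to know how closely \eqref{IPS} follows the Navier-Stokes equation as $N\to\infty$ and $\ell\to0$, and how large $\ell$ can be before the common environment becomes visible.

Let us recall what is known. For a fixed noise the mean field limit is a stochastic PDE \cite{CF,Ros,SZ}; fluctuations around such limits are studied in \cite{Nik}. At the level of the SPDE, transport noise with vanishing correlation length turns into viscosity \cite{Gal}. The error estimates of \cite{FGL} for this limit are at best of order $\ell$ in two dimensions, and \cite{GL} proves a central limit theorem whose limit is driven by the large scale modes of the noise. For particles, Flandoli and Luo \cite{FL} proved convergence of point vortices on the torus to the Navier-Stokes equation, without a rate. Guo and Luo \cite{GuoLuo} obtained convergence in strong norms on $\R^d$. They regularize the interaction at a logarithmic scale and take $\ell$ exponentially small in $N$, and they note that their method gives no polynomial rate.

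In the present work we treat \eqref{IPS} itself, for arbitrary $N$ and $\ell$, and determine the exact size and the limit law of the error. For the Kraichnan noise used in \cite{GuoLuo}, the environment is invisible at the level of fluctuations as long as $\ell\ll N^{-1/4}$, although a correlation cell may then contain almost $\sqrt N$ vortices. For larger $\ell$ the error has size $\ell^2$ and a different law. The reason is that this noise has no large scale modes, so it acts on large scales only at second order. It creates vorticity fluctuations of size $\ell|\nabla\omega|$ at scale $\ell$, and their product with the noise is a random flux. In large eddy simulation, terms of this kind are postulated under the name of stochastic backscatter \cite{Leith,MT}. Here such a term is derived from the particle dynamics.

\subsection{The precise model}

We write $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,\d x$ and $\db\xi=(2\pi)^{-2}\d\xi$. The noise is a centered Gaussian field with covariance $\E[W_\ell(t,x)\otimes W_\ell(s,y)]=(t\wedge s)\,Q_\ell(x-y)$, where $Q_\ell=Q(\cdot/\ell)$, $0<\ell\le1$, and
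\[
\hat Q(k)=q(k)\,\Pi(k),\qquad \Pi(k)=I-\frac{k\otimes k}{|k|^2}.
\]
The spectrum $q$ is radial, so $Q(0)=2\nu I$ with $4\nu=\int q\,\db k$. The It\^o and Stratonovich forms of \eqref{IPS} agree. We compare the empirical measure $\mu^N_t=\frac1N\sum_i\delta_{X^i_t}$ with the solution of
\begin{equation}\label{PDE}
\partial_t\omega+\nabla\cdot(u\,\omega)=\nu\Delta\omega,\qquad u=K*\omega .
\end{equation}

\subsection{Hypotheses and main results}

\begin{hypothesis}\label{hyp}
\begin{itemize}
\item[1.] $K(x)=\dfrac{\lambda_1x+\lambda_2x^\perp}{2\pi|x|^2}$ with $\lambda_1\ge0$ and $\lambda_2\in\R$.
\item[2.] The $X^i_0$ are i.i.d., independent of the noise, with a density $\omega_0$ in the Schwartz class.
\item[3.] The function $q\ge0$ is radial, bounded and almost everywhere continuous. For some $\alpha>2$ and $k_0>0$, it is a positive multiple of $|k|^{-2-\alpha}$ on $\{|k|\ge k_0\}$. Moreover, one of the following holds:
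\begin{itemize}
\item[(H)] $q$ vanishes near the origin. We then set $\gamma=(N^{-1}+\ell^4)^{1/2}$.
\item[(L)] $q$ is continuous at the origin and $q(0)>0$. We then set $\gamma=(N^{-1}+\ell^2)^{1/2}$.
\end{itemize}
\end{itemize}
\end{hypothesis}

\begin{example}
The Biot-Savart kernel is $(\lambda_1,\lambda_2)=(0,1)$, and the repulsive Poisson kernel is $(1,0)$. The noise of \cite[Section 2.2]{GuoLuo} is of type (H), with $q$ proportional to $\one_{\{|k|\ge1\}}|k|^{-2-\alpha}$ and $\ell=e^{-N}$.
\end{example}

The maximum principle and weighted parabolic estimates give, in the usual way, a global smooth solution of \eqref{PDE} with values in the Schwartz class. The particles never collide, see Proposition \ref{prop-energy}. We fix $T>0$ arbitrarily.

\begin{theorem}\label{thm-rate}
Assume Hypothesis \ref{hyp}. There are $s=s(\alpha)$ and a constant $C$ such that, for all $N\ge2$ and $0<\ell\le1$,
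\[
\E\sup_{t\le T}\|\mu^N_t-\omega_t\|_{H^{-s}}\le C\gamma .
\]
The rate is optimal: the left-hand side divided by $\gamma$ has a positive lower limit as $N\to\infty$, $\ell\to0$.
\end{theorem}

In the next statement $\dot{\mathcal W}_0,\dot{\mathcal W}_3$ are $\R^2$-valued space-time white noises and $\dot{\mathcal W}_1,\dot{\mathcal W}_2$ are scalar ones, all independent. We also write $\Pi$ for the Leray projection.

\begin{theorem}\label{thm-clt}
Assume Hypothesis \ref{hyp}. Let $N\to\infty$ and $\ell\to0$ in such a way that $1/(N\gamma^2)\to\theta\in[0,1]$. Then $\gamma^{-1}(\mu^N-\omega)$ converges in law in $C([0,T];\mathcal S')$ to the Gaussian solution of
\begin{equation}\label{SPDE}
\partial_t\bar\eta+\nabla\cdot(u\,\bar\eta+\omega\,K*\bar\eta)=\nu\Delta\bar\eta+\nabla\cdot\big(\sqrt{2\nu\theta\omega}\;\dot{\mathcal W}_0+\sqrt{1-\theta}\;\mathcal J\big),
\end{equation}
where
\[
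\mathcal J=\begin{cases}
\sqrt{c_\parallel}\,\nabla\omega\;\dot{\mathcal W}_1+\sqrt{c_\perp}\,\nabla^\perp\omega\;\dot{\mathcal W}_2&\text{in case (H)},\\[2pt]
\sqrt{q(0)}\;\omega\,\Pi\dot{\mathcal W}_3&\text{in case (L)}.
\end{cases}
\]
The constants $c_\parallel,c_\perp>0$ depend only on $q$ and are given in Lemma \ref{lem-min}. The initial value is centered Gaussian and independent of the noises, and $\<\bar\eta_0,\phi\>$ has variance $\theta(\<\omega_0,\phi^2\>-\<\omega_0,\phi\>^2)$.
\end{theorem}

Equation \eqref{SPDE} is understood by testing against solutions of the backward equation \eqref{dual}.

\begin{remark}
Some comments are in order.
\begin{itemize}
\item For $\theta=1$, \eqref{SPDE} is the fluctuation equation of the classical model. This value is reached exactly when $N\ell^4\to0$ in case (H), and when $N\ell^2\to0$ in case (L). Case (L) with $\theta=0$ is a particle analogue of the result of \cite{GL}.
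\item Polynomial rates in strong norms follow as well. Let $V\in C_c^\infty$ be a probability density, $V_r=r^{-2}V(\cdot/r)$ and $\gamma^{1/3}\le r\le1$. By \eqref{stop} below, $\sup_{t\le T}\|V_r*\mu^N_t-\omega_t\|_\infty$ is of order at most $r^{-2}\gamma^{2/3}+r$ in probability.
\item The proof uses the dimension two and the fact that all circulations have the same sign. We do not treat the dimensions $d\ge3$ covered by \cite{GuoLuo}.
\end{itemize}
\end{remark}

The main difficulty is to compute the covariance $N^{-2}\sum_{i,j}Q_\ell(X^i-X^j)$ of the random forces up to an error $o(\gamma^2)$. This requires the pair correlation at scale $\ell$ with a relative precision as fine as $N^{-1/2}$. We show that the local spectrum of $\mu^N-\omega$ at this scale solves the stationary form of Kraichnan's spectral equation \cite{Kra}, which determines it up to an additive constant. The energy bounds the total mass of this constant from above. A count of close pairs bounds it from below at each point, and the two bounds match. The energy we use is the modulated energy of \cite{Ser}, applied to transport noise in \cite{Ros}; the positivity of its dissipation under Kraichnan noise is the mechanism found in \cite{CM}.

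The paper is organized as follows. Section \ref{sec-prep} collects the tools, and Section \ref{sec-energy} contains the energy estimates. In Section \ref{sec-cov} we compute the covariance of the random forces. The two theorems are proved in Section \ref{sec-proof}, and the count of close pairs is carried out in the appendix.

\section{Preparations}\label{sec-prep}

We write $\mu=\mu^N$ and $\eta=\mu-\omega$. Constants do not depend on $N$ or $\ell$. The symbols $O_\P$ and $o_\P$ refer to bounds in probability. We assume that $\gamma$ is small, as we may. In both cases
\begin{equation}\label{basic}
\ell^2\le\gamma,\qquad N^{-1}\le\gamma^2 .
\end{equation}

\subsection{Functional setting}

Let $\<x\>=(1+|x|^2)^{1/2}$, and fix an integer $m\ge4$ with $2m>\alpha+2$. Let $\kappa$ be the Bessel kernel with $\hat\kappa=\<\xi\>^{-2m}$, and $\kappa_r=r^{-2}\kappa(\cdot/r)$. We recall that $\kappa\asymp\<x\>^{m-3/2}e^{-|x|}$. If $c$ runs over the squares of a grid of side $r$, then every finite positive measure $\lambda$ satisfies
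\begin{equation}\label{cells}
\lambda(c)\le Cr^2\inf_c\kappa_r*\lambda,\qquad \sum_c\lambda(c)^p\le Cr^{2p-2}\|\kappa_r*\lambda\|_p^p .
\end{equation}
Let $g=-\frac1{2\pi}\log|\cdot|$, $\hat g=|\xi|^{-2}$ and $g_r=g*\kappa_r$. The Fourier transform of $g-g_r$ is $r^2\sum_{j=1}^m\<r\xi\>^{-2j}$. Hence
\begin{equation}\label{gr}
g-g_r\ge0,\qquad \|g-g_r\|_1=mr^2,\qquad |\nabla(g-g_r)(z)|\le C|z|^{-1}e^{-|z|/2r}.
\end{equation}
For $0<r\le1$ we define
\[
\|\eta\|_r^2=\int\<r\xi\>^{-2m}|\hat\eta|^2\,\db\xi,\qquad E_r=\<g_r*\eta,\eta\>=\int|\xi|^{-2}\<r\xi\>^{-2m}|\hat\eta|^2\,\db\xi .
\]
Both decrease with $r$, and $E_r$ is finite because $\eta$ has zero mass. One reads off in Fourier variables that, for $r\le r'$,
\begin{equation}\label{norms}
\begin{gathered}
\|\kappa_r*\eta\|_2\le\|\eta\|_r,\qquad r^2\|\kappa_r*\eta\|_2^2+r^4\|\kappa_r*\eta\|_\infty^2\le CE_r,\\
E_r\le C\big(E_{r'}+r'^2\|\eta\|_r^2\big).
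\end{gathered}
\end{equation}
Multiplication by a function $\zeta$ is bounded for $\|\cdot\|_r$, with norm at most $C\max_{j\le m}r^j\|\nabla^j\zeta\|_\infty$. The same holds if the exponent $2m$ in the definition of $\|\cdot\|_r$ is replaced by $\alpha$.

Finally, suppose that $|\nabla_x^i\nabla_y^jF(x,y)|\le Ar^{-i-j}\<(x-y)/r\>^{-3}$ for $i,j\le2m$. Writing $\eta=(1-r^2\Delta)^m(\kappa_r*\eta)$, integrating by parts and applying Schur's test, we get
\begin{equation}\label{schur}
\Big|\iint F\,\d\eta\,\d\eta\Big|\le CAr^2\|\eta\|_r^2 .
\end{equation}

\subsection{Kraichnan type noises}

The covariance $Q$ belongs to $C_b^2$ and is smooth away from the origin. The matrix $\mathsf B(z)=Q(0)-Q(z)$ has a radial eigenvalue $b_L(s)$ and a tangential eigenvalue $b_N(s)=(sb_L)'$, where $s=|z|$. Both are comparable to $s^2\wedge1$. Moreover $sb_L'/b_L\to2$ as $s\to0$, and $b_L^{(j)}=O(s^{-j})$ on bounded intervals.

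Under the noise, the difference of two particles has generator $\cA_\ell=\mathsf B(\cdot/\ell):\nabla^2$. We write $\cA=\cA_1=\nabla\cdot\mathsf B\nabla$. On radial functions, $\cA\Phi=s^{-1}(sb_L\Phi')'$. Since $\Pi(p)k=\Pi(p)(k+p)$, we have $\widehat{\cA\Phi}=\cL\hat\Phi$, where
\[
\cL w=2\nu|k|^2(Pw-w),\qquad Pw(k)=\frac1{2\nu|k|^2}\int q(p)\,|\Pi(p)k|^2\,w(k+p)\,\db p .
\]
The Markov operator $P$ is symmetric with respect to $|k|^2\d k$, and it commutes with rotations and reflections. For a Schwartz function $w$, the function $\cL w$ is continuous and $O(\<k\>^{-2-\alpha})$.

The average of $\sin^2\vartheta/|k+p|^2$ over the angle $\vartheta$ between $k$ and $p$ equals $\frac12(|k|\vee|p|)^{-2}$. Therefore
\begin{equation}\label{h}
|k|^2(\hat g-P\hat g)=\hat h,\qquad \hat h(k):=\frac1{4\nu}\int q(p)\Big(1-\frac{|k|^2}{|p|^2}\Big)_+\db p\asymp\<k\>^{-\alpha}.
\end{equation}
Equivalently, $\cA_\ell g=-2\nu h_\ell$ away from the origin, where $h_\ell=\ell^{-2}h(\cdot/\ell)$ is bounded and continuous. We always have $0\le1-\hat h\le C|k|$. In case (H), $1-\hat h\le c_q|k|^2$ with $c_q=\frac1{4\nu}\int q(p)|p|^{-2}\db p$. We set
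\begin{equation}\label{D}
\cD=\<h_\ell*\eta,\eta\>\asymp\int\<\ell\xi\>^{-\alpha}|\hat\eta|^2\,\db\xi,\qquad\text{so that}\quad \|\eta\|_r^2\le C(\ell/r)^\alpha\cD\quad\text{for } r\le\ell .
\end{equation}

\begin{lemma}\label{lem-liouville}
Let $a\ge0$ satisfy $a=Pa$ and $\int\<k\>^{-\alpha}a\,\d k<\infty$. Then the angular average of $a$ is a constant $c$, and the angular Fourier modes of $a$ of order $\pm2$ vanish.
\end{lemma}

\begin{proof}
Let $G$ be the inverse Fourier transform of $a$. Then $\cA G=0$ on $\R^2\setminus\{0\}$, so $G$ is smooth there by ellipticity. Its angular modes $G_j(s)$ solve $(sb_LG_j')'=j^2b_NG_j/s$. For $f\in C_c^\infty(\{1<|z|<2\})$,
\begin{equation}\label{avg}
R^{-2}\<G,f(\cdot/R)\>=\int\hat f(-Rk)\,a(k)\,\db k\longrightarrow0\quad\text{as }R\to\infty .
\end{equation}

For $j=0$ the function $sb_LG_0'$ is constant, so $G_0$ is constant or tends to $\pm\infty$. By \eqref{avg}, $G_0=0$. The angular average of $a$ is thus a polynomial in $|k|^2$, of some degree $n$ with $2n<\alpha-2$, and it is invariant under $P$. For $n\ge1$, Taylor expansion gives $(P-1)|k|^{2n}=c_n|k|^{2n-2}+O(|k|^{2n-4})$ with $c_n>0$. Hence $n=0$.

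Let now $v$ be the real or the imaginary part of $G_2$, and suppose $v\not\equiv0$. Then $sb_Lvv'$ is strictly increasing. It cannot become positive, since $|v|$ would then increase, contrary to \eqref{avg}. So we may assume $v>0>v'$. The function $-sb_Lv'$ is then positive and decreasing, which gives $v\ge c's^{-2}$ near $0$. Inserting this in the equation yields $-sb_Lv'\ge c'\log(1/s)$, and so $s^2v\to\infty$ as $s\to0$. On the other hand, take $f=f_0(|z|)e^{-2i\vartheta}$ with $f_0\ge0$. Then $|\hat f|$ is radial, so the integral in \eqref{avg} is at most $CR^{-2}$ for every $R>0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem-min}
Assume (H). For $e\in\R^2$ let $s_e=q|\Pi e|^2/(2\nu|k|^2)$ and $a_e=\sum_{n\ge0}P^ns_e$. Then $a_e=Pa_e+s_e$, $a_e\le C|e|^2\<k\>^{-2}$ and $\int\hat h\,a_e\,\db k=c_q|e|^2$. Moreover, there are constants $c_\parallel,c_\perp>0$ such that
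\[
\int q(k)\,|\Pi(k)e'|^2\,a_e(k)\,\db k=c_\parallel(e\cdot e')^2+c_\perp(e^\perp\cdot e')^2 .
\]
\end{lemma}

\begin{proof}
Take $|e|=1$. By \eqref{h}, $s_e\le C(\hat g-P\hat g)$, so $a_e\le C\hat g$. Since $s_e$ and $P\hat g$ are bounded, so is $a_e=s_e+Pa_e$. The sequence $P^n\hat g$ decreases to a bounded, radial, $P$-invariant function below $\hat g$, which is zero by Lemma \ref{lem-liouville}. The symmetry of $P$ gives
\[
\int\hat h\,a_e\,\db k=\sum_n\int|k|^2\big(P^n\hat g-P^{n+1}\hat g\big)s_e\,\db k=\int s_e\,\db k=c_q .
\]
The last integral in the statement is a positive definite quadratic form in $e'$, invariant under the reflection that fixes $e$. Its eigenvalues do not depend on $e$, by rotation invariance.
\end{proof}

In case (L) we put $a_e=0$.

\subsection{The singular interaction kernel}

For a measure $\lambda$, let
\[
\cN(\lambda,\varphi)=\frac12\iint_{x\neq y}\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\cdot K(x-y)\,\d\lambda\,\d\lambda .
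\]
Write $\d M(\varphi)=\<\mu,\nabla\varphi\cdot W_\ell(\d t)\>$. Its bracket has density $\iint\nabla\varphi(x)\cdot Q_\ell(x-y)\nabla\varphi(y)\,\d\mu\,\d\mu$. For a smooth symmetric kernel $F$ and $\varphi=\int F(\cdot,y)\,\eta(\d y)$, It\^o's formula reads
\begin{equation}\label{ito}
\begin{aligned}
\d\iint F\,\d\eta\,\d\eta={}&\Big[\iint(\partial_t+\nu\Delta_x+\nu\Delta_y)F\,\d\eta\,\d\eta+\iint Q_\ell(x-y):\nabla_x\nabla_yF\,\d\mu\,\d\mu\Big]\d t\\
&+2\big[\cN(\mu,\varphi)-\cN(\omega,\varphi)\big]\d t+2\,\d M(\varphi).
\end{aligned}
\end{equation}
Let $K_r=K*\kappa_r$, and define $\cN^r$ like $\cN$, with $K-K_r$ in place of $K$. Then
\begin{equation}\label{split}
\cN(\mu,\varphi)-\cN(\omega,\varphi)=\<\eta,\nabla\varphi\cdot K_r*\omega\>+\<\mu,\nabla\varphi\cdot K_r*\eta\>+\cN^r(\mu,\varphi)-\cN^r(\omega,\varphi).
\end{equation}

\begin{lemma}\label{lem-near}
For $r\le1$,
\[
|\cN^r(\mu,\varphi)|+|\cN^r(\omega,\varphi)|\le Cr^2\big(\|\nabla^2\varphi\|_2+r^2\|\nabla^4\varphi\|_2\big)\big(1+\|\kappa_r*\eta\|_\infty\|\eta\|_r\big).
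\]
\end{lemma}

\begin{proof}
Let $\varphi_c$ be the supremum of $|\nabla^2\varphi|$ on the square $c$ of side $r$. The Sobolev inequality gives $\|(\varphi_c)\|_{\ell^2}\le Cr^{-1}(\|\nabla^2\varphi\|_2+r^2\|\nabla^4\varphi\|_2)$. If $x\in c$ and $y\in c+rn$ with $n\in\mathbb Z^2$, then by \eqref{gr} the integrand of $\cN^r$ is at most $Ce^{-|n|/2}\sum_{|n'|\le|n|+2}\varphi_{c+rn'}$. H\"older's inequality and \eqref{cells} give $|\cN^r(\lambda,\varphi)|\le Cr^3\|(\varphi_c)\|_{\ell^2}\|\kappa_r*\lambda\|_4^2$ for $\lambda=\mu,\omega$. Finally, $\|\kappa_r*\eta\|_4^2\le\|\kappa_r*\eta\|_\infty\|\eta\|_r$.
\end{proof}

Next comes a commutator estimate in the spirit of \cite{Ser}. For a vector field $v$, set
\[
[v]=\int|\hat v|\,|\xi|\<\xi\>^{3m+1}\d\xi,\qquad \mathcal C(v)=\iint_{x\neq y}(v(x)-v(y))\cdot\nabla g(x-y)\,\d\eta\,\d\eta .
\]

\begin{lemma}\label{lem-comm}
For $r\le1$ we have $|\<\eta,v\cdot\nabla g_r*\eta\>|\le C[v]E_r$ and $|\mathcal C(v)|\le C[v](E_r+r^2)$. In particular $|\cN(\eta,\varphi)|\le C[\nabla\varphi](E_r+r^2)$.
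\end{lemma}

\begin{proof}
After symmetrization, the first quantity is the quadratic form in $\hat\eta$ with kernel $\frac i2\hat v(\xi-\xi')\cdot(\xi'\hat g_r(\xi')-\xi\hat g_r(\xi))$. We use the identity $\big|\xi/|\xi|^2-\xi'/|\xi'|^2\big|=|\xi-\xi'|/(|\xi||\xi'|)$ and the bound
\[
|\hat\kappa_r(\xi)-\hat\kappa_r(\xi')|\le C|\xi-\xi'|\<\xi-\xi'\>^{2m+1}|\xi|^{-1}\hat\kappa_r(\xi).
\]
They give
\[
|\xi'\hat g_r(\xi')-\xi\hat g_r(\xi)|\le C|\xi-\xi'|\<\xi-\xi'\>^{3m+1}\big(\hat g_r(\xi)\hat g_r(\xi')\big)^{1/2},
\]
and Young's inequality proves the first claim. By \eqref{gr} and \eqref{cells}, the contribution of $g-g_r$ to $\mathcal C(v)$ is at most $C[v]r^2\|\kappa_r*(\mu+\omega)\|_2^2$. This is at most $C[v](r^2+E_r)$ by \eqref{norms}.
\end{proof}

\section{Energy estimates}\label{sec-energy}

\subsection{The modulated energy}

Let $\mathcal E=\iint_{x\neq y}g(x-y)\,\d\eta\,\d\eta$. By \eqref{gr},
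\begin{equation}\label{Elow}
\mathcal E\ge E_r-g_r(0)/N-Cr^2,\qquad g_r(0)\le C\log(2/r).
\end{equation}

\begin{proposition}\label{prop-energy}
System \eqref{IPS} has a unique global solution without collisions. Up to the differential of a local martingale,
\begin{equation}\label{energy}
\d\mathcal E+2\nu\cD\,\d t\le\Big[\mathcal C(u)+\frac{2\nu h(0)}{N\ell^2}+2\nu\<\omega-h_\ell*\omega,\omega+2\eta\>\Big]\d t .
\end{equation}
Consequently,
\begin{equation}\label{A1}
\E\int_0^T\cD\,\d t\le C\gamma^2/\ell^2 .
\end{equation}
\end{proposition}

\begin{proof}
The coefficients are locally Lipschitz away from collisions. The function $\sum_{i\neq j}[g(x_i-x_j)+|x_i|^2+|x_j|^2+1]$ is nonnegative, and it blows up at collisions and at infinity. Its drift is bounded above, because the interaction does not increase $\sum g$, and both $z\cdot K(z)$ and $\cA_\ell g$ are bounded. This gives global existence.

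As in \cite{Ser}, the interaction and the transport term of \eqref{PDE} contribute $\mathcal C(u)-\frac{2\lambda_1}N\sum_i|\nabla g*\eta(X^i)|^2$ to $\d\mathcal E/\d t$, where the self-interaction is removed. By \eqref{h}, the noise and the viscosity contribute
\[
-2\nu\big(\<h_\ell*\mu,\mu\>-h_\ell(0)/N\big)+4\nu\<\omega,\mu\>-2\nu\|\omega\|_2^2 .
\]
Substituting $\mu=\omega+\eta$ gives \eqref{energy}.

Lemma \ref{lem-comm} and \eqref{Elow}, with $r=N^{-1/2}$, show that $|\mathcal C(u)|\le C(\mathcal E+C'\log N/N)$ and that the expression in parentheses is nonnegative. The last term in \eqref{energy} is $O(\ell^2)$ in case (H) and $O(\ell)$ in case (L). Also $\E\,\mathcal E(0)=O(1/N)$, and $\log N/N\le C\gamma\le C\gamma^2/\ell^2$. Gr\"onwall's lemma gives \eqref{A1}.
\end{proof}

\subsection{Bounds on the mollified energies}

The bound \eqref{A1} is too weak to control the nonlinear term, and we improve it on larger scales. Put
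\[
r_1=\gamma^{1/3}\ge\ell,\qquad r_2=\gamma^{(1+\iota)/2},\qquad \iota=\frac2{3(2+\alpha)},\qquad \fm_t=\sup_x\,(\mu_t+\omega_t)(B(x,r_1)).
\]
By \eqref{cells} and \eqref{norms}, $\fm\le C(r_1^2+E_{r_1}^{1/2})$. Also $r^2\|\kappa_r*\eta\|_\infty\le C\fm$ for $r\le r_1$. Let $\tau=T\wedge\inf\{t:E_{r_1}(t)\ge\eps_0\}$, where $\eps_0$ is a small constant.

\begin{proposition}\label{prop-moll}
For $\ell\le r\le r_1$ and $0<\lambda\le\eps_0$,
\begin{gather}
\E\int_0^\tau\big(E_r+\|\eta\|_r^2\big)\,\d t\le C\big(r^4+\gamma^2/r^2\big),\label{A2}\\
\P\Big(\sup_{t\le T}E_{r_1}\ge\lambda\Big)\le C\gamma^{4/3}/\lambda,\label{stop}\\
\E\int_0^\tau\big(E_{r_2}+r_2^2\big)\,\d t\le C\gamma^{1+\iota}.\label{A3}
\end{gather}
\end{proposition}

\begin{proof}
Apply \eqref{ito} with $F=g_r(x-y)$ and $\varphi=g_r*\eta$. The first term is $-2\nu\|\eta\|_r^2$. The second is
\[
I_r=\iint\hat g_r(\xi)\,\ell^2q(\ell(\xi-\xi'))\,|\Pi(\xi-\xi')\xi|^2\,|\hat\mu(\xi')|^2\,\db\xi\,\db\xi' .
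\]
Note that $|\Pi(\xi-\xi')\xi|\le|\xi|\wedge|\xi'|$, and use $|\hat\mu|^2\le2|\hat\eta|^2+2|\hat\omega|^2$. Since $q(\ell(\xi-\xi'))\le C\<\ell\xi'\>^{-\alpha}\<r\xi\>^{\alpha}$, the part with $\eta$ is at most $C\ell^2r^{-2}\cD$. The part with $\omega$ is at most $C\ell^2r^{-2}$. In case (H) it is even at most $C\ell^4r^{-2}$, because then
\[
q(\ell(\xi-\xi'))\,(|\xi|\wedge|\xi'|)^2\le C\ell^2|\xi|^2|\xi'|^2 .
\]
Thus, for all $\ell\le r\le1$,
\begin{equation}\label{Ir}
I_r\le Cr^{-2}(\ell^2\cD+\gamma^2),\qquad \E\int_0^TI_r\,\d t\le C\gamma^2/r^2 .
\end{equation}

In \eqref{split}, the first term is at most $CE_r$ by Lemma \ref{lem-comm}. The second equals $-\lambda_1\<\mu,|\nabla\varphi|^2\>\le0$. By Lemma \ref{lem-near}, the last two are at most $C\|\eta\|_r(r^2+\fm\|\eta\|_r)$. If $\eps_0$ and $\gamma$ are small, then for $t<\tau$,
\[
\d E_r+\nu\|\eta\|_r^2\,\d t\le(CE_r+Cr^4+I_r)\,\d t+2\,\d M(\varphi).
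\]
Moreover $\E E_r(0)\le C\log(2/r)/N\le C\gamma^2/r^2$. Hence, for every stopping time $\sigma\le\tau$,
\[
\E E_r(\sigma)+\E\int_0^\sigma\|\eta\|_r^2\,\d t\le C(r^4+\gamma^2/r^2).
\]
This proves \eqref{A2} and \eqref{stop}.

We claim that $\E\int_0^\tau\|\eta\|_{r_2}^2\d t\le C\gamma^{2/3}$. If $r_2\ge\ell$, this follows from \eqref{A2}. If $r_2<\ell$, then $\ell/r_2\le\gamma^{-\iota/2}$ by \eqref{basic}, and \eqref{D} and \eqref{A1} give the bound $C(\ell/r_2)^\alpha\gamma^2/r_2^2\le C\gamma^{2/3}$. Now \eqref{norms} yields $\E\int_0^\tau E_{r_2}\d t\le C\gamma^{4/3}$, and \eqref{A3} follows.
\end{proof}

From now on, $N\to\infty$, $\ell\to0$ and $1/(N\gamma^2)\to\theta$, unless stated otherwise. We put $\theta'=\lim\ell^4/\gamma^2$, which is $1-\theta$ in case (H) and $0$ in case (L). Let
\[
\Omega_N=\Big\{\sup_{t\le T}E_{r_1}<\gamma^{6/5}\Big\}\subset\{\tau=T\}.
\]
Then $\P(\Omega_N)\to1$ by \eqref{stop}. On $\Omega_N$, for all $t\le T$,
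\begin{equation}\label{small}
\fm\le C\gamma^{3/5},\qquad \sup_x\int\frac{\ell}{\ell+|x-y|}\,(\mu+\omega)(\d y)\le\fm+\frac{2\ell}{r_1}\le C\gamma^{1/6}.
\end{equation}

We can now make \eqref{A1} sharp. Integrate \eqref{energy} up to $\tau$. The endpoint terms contribute at most $C\log N/N$, by \eqref{Elow}. The commutator contributes $O(\gamma^{1+\iota})$, by \eqref{A3}. Both are $o(\gamma^2/\ell^2)$. In case (H), the last term of \eqref{energy} is at most $2\nu\ell^2(c_q\|\nabla\omega\|_2^2+CE_{r_1}^{1/2})$. In case (L) it is $O(\ell)=o(\gamma^2/\ell^2)$. Therefore
\begin{equation}\label{upper}
\limsup\frac{\ell^2}{\gamma^2}\,\E\Big[\one_{\Omega_N}\int_0^T\cD\,\d t\Big]\le\int_0^Tj(t)\,\d t,\qquad j(t)=\theta h(0)+\theta'c_q\|\nabla\omega_t\|_2^2 .
\end{equation}
In case (L) the term with $\theta'$ is absent.

\section{The covariance of random forces}\label{sec-cov}

The goal of this section is the following statement.

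\begin{proposition}\label{prop-cov}
Let $v:[0,T]\times\R^2\to\R^2$ be smooth and bounded with all its derivatives. Then, in probability,
\[
\gamma^{-2}\int_0^T\!\!\iint v_t(x)\cdot Q_\ell(x-y)v_t(y)\,\d\mu_t\,\d\mu_t\,\d t\longrightarrow\int_0^T\Big(2\nu\theta\int\omega_t|v_t|^2\d x+(1-\theta)\,\mathcal Q_t(v_t)\Big)\d t .
\]
Here $\mathcal Q(v)=\int[c_\parallel(v\cdot\nabla\omega)^2+c_\perp(v\cdot\nabla^\perp\omega)^2]\,\d x$ in case (H), and $\mathcal Q(v)=q(0)\|\Pi(\omega v)\|_2^2$ in case (L).
\end{proposition}

\subsection{The local spectrum}

Let $\mathcal Z$ be the class of smooth real functions on $[0,T]\times\R^2$ that are bounded with all their derivatives and vanish near $t=0$ and $t=T$. For $\zeta\in\mathcal Z$ we define a random even measure and a deterministic function by
\[
\fa_N^\zeta(\d k)=\gamma^{-2}\Big(\int_0^T|\widehat{\zeta_t\eta_t}(k/\ell)|^2\,\d t\Big)\db k,\qquad a^\zeta(k)=\int_0^T\!\!\int\zeta^2\,a_{\nabla\omega}(k)\,\d x\,\d t .
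\]
By \eqref{A1}, and by \eqref{A2} with $r=\ell/\delta$,
\begin{equation}\label{tight}
\E\int\<k\>^{-\alpha}\d\fa_N^\zeta\le C,\qquad \E\big[\one_{\Omega_N}\fa_N^\zeta(|k|\le\delta)\big]\le C(\delta^2+\gamma\delta^{-4})\quad\text{for }\gamma^{1/6}\le\delta\le1 .
\end{equation}
Put $\tilde\fa_N^\zeta=\fa_N^\zeta-\ell^4\gamma^{-2}a^\zeta\db k$, and $\|w\|_{(J)}=\max_{j\le J}\sup_k\<k\>^J|\nabla^jw(k)|$.

\begin{lemma}\label{lem-master}
There is $J=J(m)$ such that, for $\zeta\in\mathcal Z$ and every real even Schwartz function $w$,
\[
\E\Big[\one_{\Omega_N}\Big|\int\cL w\,\d\tilde\fa_N^\zeta\Big|\Big]\le C_\zeta\,\gamma^{1/10}\|w\|_{(J)} .
\]
\end{lemma}

\begin{proof}
Normalize $\|w\|_{(J)}=1$ with $J$ large, and let $\hat f=w$. Apply \eqref{ito} to $F=\zeta(x)\zeta(y)f((x-y)/\ell)$, integrate over $[0,T]$ and multiply by $\ell^2\gamma^{-2}$. The left-hand side vanishes. Below, sizes are measured in $L^1(\Omega_N)$.

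\smallskip\noindent\textbf{Step 1. The linear term.} Terms in which a derivative falls on $\zeta$ are $O(\ell)$, by \eqref{schur} and \eqref{A1}. What remains is $-2\nu\int|k|^2w\,\d\fa_N^\zeta$.

\smallskip\noindent\textbf{Step 2. The It\^o correction.} Before the integration in time and the normalization, it equals $\iint w(k)q(p)|\Pi(p)V(k,p)|^2\db p\,\db k$. Here $V(k,p)$ is the Fourier transform at $p/\ell$ of $\mu\nabla(\zeta e^{-ik\cdot x/\ell})$. Split $\mu=\eta+\omega$ and integrate by parts in the term with $\omega$. Up to a multiple of $p$, which $\Pi(p)$ annihilates, $V=V_1+V_2+V_3$ with
\[
V_1=-i\ell^{-1}k\,\widehat{\zeta\eta},\qquad V_2=\widehat{\eta\nabla\zeta},\qquad V_3=-\widehat{\zeta\nabla\omega},
\]
all transforms being evaluated at $(k+p)/\ell$. The square of $V_1$ contributes $2\nu\int|k|^2Pw\,\d\fa_N^\zeta$. The square of $V_3$ contributes
\[
\frac{\ell^4}{\gamma^2}\int w(k)\,q(k)\Big(\int_0^T\!\!\int\zeta^2|\Pi(k)\nabla\omega|^2\d x\,\d t\Big)\db k+O(\ell).
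\]
In case (H) the main term is $-\ell^4\gamma^{-2}\int\cL w\,a^\zeta\db k$, by Lemma \ref{lem-min}. In case (L) it is $O(\ell^2)$.

With $|w|$ in place of $w$, these two squares are $O(1)$ and the square of $V_2$ is $O(\ell^2)$. So all terms containing $V_2$ are $O(\ell)$. For the product of $V_1$ and $V_3$, take $\delta=\gamma^{1/6}$. On $\{|k+p|\le\delta\}$ the square of $V_1$ is $O(\gamma^{1/3})$, by \eqref{tight}. On the complement the square of $V_3$ is $O(\gamma)$, because $\zeta\nabla\omega$ is a Schwartz function and $\delta/\ell\ge\gamma^{-1/3}$. The product is therefore $O(\gamma^{1/6})$.

\smallskip\noindent\textbf{Step 3. The interaction.} The function $\varphi=\int F(\cdot,y)\eta(\d y)$ satisfies, for $j\le m+1$,
\[
\|\nabla^j\varphi\|_2\le C\ell^{2-j}\|\eta\|_\ell,\qquad \|\nabla^j\varphi\|_\infty\le C\ell^{-j}\fm .
\]
We use \eqref{split} with $r=\ell$, and write its first two terms as $\<\eta,\nabla\varphi\cdot K_\ell*\mu\>+\<\omega,\nabla\varphi\cdot K_\ell*\eta\>$. For $j\le m$ we have $|\nabla^jK_\ell(z)|\le C\ell^{-j}(\ell+|z|)^{-1}$. Hence \eqref{small} gives
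\[
|\<\eta,\nabla\varphi\cdot K_\ell*\mu\>|\le C\gamma^{1/6}\|\eta\|_\ell^2 .
\]
Since $\nabla\cdot K_\ell=\lambda_1\kappa_\ell$, an integration by parts gives
\[
|\<\omega,\nabla\varphi\cdot K_\ell*\eta\>|\le C\ell^2\|\eta\|_\ell\big(\gamma^{1/6}/\ell+\|\eta\|_\ell\big).
\]
Lemma \ref{lem-near} bounds the remaining terms by $C\|\eta\|_\ell(\ell^2+\fm\|\eta\|_\ell)$. By \eqref{A1} and \eqref{basic}, the total contribution is $O(\gamma^{1/6})$.

\smallskip\noindent\textbf{Step 4. The martingale.} Its bracket has density at most
\[
C\ell^2\big(\ell^{-2}\fm^2\cD+\|\omega\nabla\varphi\|_2^2\big)\le C(\fm^2+\ell^4)\cD .
\]
Stop when $E_{r_1}$ reaches $\gamma^{6/5}$. The normalized bracket then has expectation at most $C\ell^2\gamma^{6/5}/\gamma^2\le C\gamma^{1/5}$, so the martingale is $O(\gamma^{1/10})$.
\end{proof}

\subsection{Below the correlation length}

The power gained in Lemma \ref{lem-master} lets us reach scales that are polynomially smaller than $\ell$.

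\begin{lemma}\label{lem-sub}
There is $\varsigma_0>0$ such that, for every compact interval $I\subset(0,T)$ and $\gamma^{\varsigma_0}\ell\le r\le\ell$,
\[
\E\Big[\one_{\Omega_N}\int_Ir^2\|\eta\|_r^2\,\d t\Big]\le C_I\gamma^2 .
\]
\end{lemma}

\begin{proof}
Take $\zeta=\zeta(t)\in\mathcal Z$ equal to $1$ on $I$. Let $\Gamma$ be smooth and convex on $[0,\infty)$, with $\Gamma=0$ near $0$, $\Gamma''>0$ on $[\frac19,2]$ and $\Gamma'=1$ on $[4,\infty)$. For large $R$, put $w_R=R^{-2}\Gamma(R^2\hat g)$. Convexity and \eqref{h} give $\cL w_R\ge-2\nu\hat h$.

On the annulus $R\le|k|\le2R$, strict convexity adds to this lower bound the term
\[
c|k|^2R^2\int_{|p|\le2k_0}q(p)\frac{|\Pi(p)k|^2}{|k|^2}\big(\hat g(k+p)-\hat g(k)\big)^2\db p\ge c'R^{-2}.
\]
Let $\chi_0\in C_c^\infty$ be radial and equal to $1$ near $0$. Then $|\cL(\chi_0\hat g)|\le C\hat h$. The function $w=w_R-\chi_0\hat g$ is smooth and compactly supported, with $|w|\le C$ and $\|w\|_{(J)}\le CR^J$, and
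\[
\cL w\ge c'R^{-2}\one_{\{R\le|k|\le2R\}}-C\hat h .
\]
Also $|\int\cL w\,a^\zeta\db k|\le C$, by Lemma \ref{lem-min}. Lemma \ref{lem-master} and \eqref{tight} now give
\[
\E\big[\one_{\Omega_N}\fa_N^\zeta(|k|\le R)\big]\le CR^2\qquad\text{for }1\le R\le R_*:=\gamma^{-1/(10J)}.
\]
For $|k|>R_*$ we use the first bound in \eqref{tight}. If $R_*^{-1/(2m)}\le\eps\le1$, it follows that
\[
\E\Big[\one_{\Omega_N}\int\<\eps k\>^{-2m}\d\fa_N^\zeta\Big]\le C\eps^{-2}+C\eps^{-2m}R_*^{\alpha-2m}\le C\eps^{-2}.
\]
This is the claim, with $r=\eps\ell$.
\end{proof}

Fix $\eps=\gamma^\varsigma$, where $0<\varsigma\le\varsigma_0\wedge\frac1{20}$ is small, depending only on $m$. From now on $r=\eps\ell$. Let $f_1$ be smooth and radially nonincreasing, equal to $1$ on $B(0,\frac12)$ and supported in $B(0,1)$. For a fixed $\Lambda\ge2$, put
\[
f_2=\Lambda^{-2}f_1(\cdot/\Lambda),\qquad f=f_1-f_2,\qquad f_*=f(0)=1-\Lambda^{-2}.
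\]
Note that $\int f=0$. The next lemma says that, to order $1/N$, the particles do not avoid each other at scale $r$. It is proved in Appendix \ref{app}.

\begin{lemma}\label{lem-pairs}
Assume $\theta>0$. Let $0\le\psi\in\mathcal Z$ vanish for $t$ outside a compact interval $I\subset(0,T)$. There is $C_0$, independent of $\Lambda$, such that
\[
\int_I\iint\psi(y)f\Big(\frac{x-y}r\Big)\d\mu\,\d\mu\,\d t\ge\frac{f_*}N\int_I\<\mu,\psi\>\,\d t-C_0\int_Ir^2\|\eta\|_{\Lambda r}^2\,\d t-o_\P(1/N).
\]
\end{lemma}

\subsection{Proof of Proposition \ref{prop-cov}}

\noindent\textbf{Step 1. The form of the limit.} By \eqref{tight}, the measures $\fa_N^\zeta$ are tight for the vague topology. Let $\fa^\zeta$ be a limit in law along a subsequence. The convergence extends to continuous test functions that are $o(\<k\>^{-\alpha})$. By \eqref{tight}, almost surely $\int\<k\>^{-\alpha}\d\fa^\zeta<\infty$ and $\fa^\zeta$ has no atom at $0$.

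Lemma \ref{lem-master} and the symmetry of $P$ show that $\fa^\zeta=a\,\db k$, where
\[
a=Pa+\theta'\iint\zeta^2s_{\nabla\omega}\,\d x\,\d t .
\]
Iterating this equation gives $a\ge\theta'a^\zeta$. So Lemma \ref{lem-liouville} applies to $a-\theta'a^\zeta$, and we denote by $c^\zeta$ the resulting random constant. We shall prove that
\begin{equation}\label{czeta}
c^\zeta=\bar c^{\,\zeta}:=\theta\int_0^T\!\!\int\zeta^2\omega\,\d x\,\d t\qquad\text{almost surely.}
\end{equation}

\smallskip\noindent\textbf{Step 2. Lower bound.} We show that $c^\zeta\ge\bar c^{\,\zeta}$, and may assume $\theta>0$. The function $f-f(\cdot/\eps)$ is radial, has integral zero, and is supported in $\{\eps/2\le|z|\le\Lambda\}$. Integrating the radial equation, we find $\Phi\in C_c^\infty$, constant near $0$, with $-\cA\Phi=f-f(\cdot/\eps)$. Moreover $\|\hat\Phi\|_{(J)}\le C_\Lambda\eps^{-J'}$ for some $J'=J'(J)$. We choose $\varsigma<1/(10J')$.

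Apply Lemma \ref{lem-master} to $w=\hat\Phi$. Since $\int\eps^2|\hat f(\eps k)|\,a^\zeta\db k\to0$ by Lemma \ref{lem-min}, we obtain
\[
\int\hat f\,\d\tilde\fa_N^\zeta=\gamma^{-2}\int_0^T\!\!\iint\zeta(x)\zeta(y)f\Big(\frac{x-y}r\Big)\d\eta\,\d\eta\,\d t+o_\P(1).
\]
The left-hand side converges in law to $f_*c^\zeta$. On the right, we may replace $\zeta(x)\zeta(y)$ by $\frac12(\zeta(x)^2+\zeta(y)^2)$, using \eqref{schur} and Lemma \ref{lem-sub}. We may then replace $\d\eta\,\d\eta$ by $\d\mu\,\d\mu$. Indeed $f$ is even with integral zero, so the terms containing $\omega$ are $O(r^4)=o(\gamma^2)$.

Now apply Lemma \ref{lem-pairs} with $\psi=\zeta^2$. We have $\int\<\mu,\psi\>\d t\to\int\<\omega,\psi\>\d t$ in probability, by \eqref{stop}. Lemma \ref{lem-sub}, used at scale $\Lambda r$, then gives $\E(\bar c^{\,\zeta}-c^\zeta)_+\le C\Lambda^{-2}$, with $C$ independent of $\Lambda$. Let $\Lambda\to\infty$.

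\smallskip\noindent\textbf{Step 3. Upper bound.} By homogeneity we may assume $|\zeta|\le\frac12$. Let $\chi\in C_c^\infty((0,T);[0,1])$ equal $1$ on the time support of $\zeta$, and put $\zeta'=\chi\sqrt{1-\zeta^2}$. Then $\zeta^2+\zeta'^2=\chi^2$. For even $w\in C_c^\infty$ with $0\le w\le\hat h$, \eqref{schur} gives
\[
\int w\,\d(\fa_N^\zeta+\fa_N^{\zeta'})=\int w\,\d\fa_N^\chi+o_\P(1)\le\frac{\ell^2}{\gamma^2}\int_0^T\chi^2\cD\,\d t+o_\P(1).
\]
Pass to a joint limit and let $w\uparrow\hat h$. By Lemma \ref{lem-min},
\[
\int\hat h\,\d(\fa^\zeta+\fa^{\zeta'})=h(0)\big(c^\zeta-\bar c^{\,\zeta}+c^{\zeta'}-\bar c^{\,\zeta'}\big)+\int_0^T\chi^2j\,\d t .
\]
We compare this with \eqref{upper}, using Fatou's lemma and Step 2 for $\zeta'$. The result is
\begin{equation}\label{sat}
h(0)\,\E\big(c^\zeta-\bar c^{\,\zeta}\big)+\limsup\frac{\ell^2}{\gamma^2}\,\E\Big[\one_{\Omega_N}\int_0^T(1-\chi^2)\cD\,\d t\Big]\le\int_0^T(1-\chi^2)j\,\d t .
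\end{equation}
Both terms on the left are nonnegative. Letting $\chi\uparrow1$ proves \eqref{czeta}.

\smallskip\noindent\textbf{Step 4. Conclusion.} The entries of $\hat Q$ are almost everywhere continuous and $O(\<k\>^{-2-\alpha})$, and they contain only the angular modes $0$ and $\pm2$. The limits $\fa^\zeta$ are absolutely continuous. Hence, along the whole sequence and in probability,
\begin{equation}\label{Qlim}
\int\hat Q\,\d\fa_N^\zeta\longrightarrow2\nu\,\bar c^{\,\zeta}I+\theta'\int\hat Q\,a^\zeta\,\db k .
\end{equation}
The quantity in the proposition is $\gamma^{-2}\int_0^T\!\int q(k)|\Pi(k)\widehat{v\mu}(k/\ell)|^2\db k\,\d t$. We expand it with $\mu=\eta+\omega$.

For the square of the $\eta$ part, polarize \eqref{Qlim} with $\zeta=\chi(v_i\pm v_j)$ and use Lemma \ref{lem-min}. The cut-off $\chi$ is removed by \eqref{sat}. This gives the term $2\nu\theta\int\omega|v|^2$ and, in case (H), the term $(1-\theta)\mathcal Q(v)$.

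The square of the $\omega$ part is $\ell^2\gamma^{-2}\int_0^T\!\int q(\ell\xi)|\Pi\,\widehat{v\omega}|^2\db\xi\,\d t$. It tends to $0$ in case (H), and to $(1-\theta)\int_0^T\mathcal Q(v)\,\d t$ in case (L). It also concentrates on $\{|k|\le\delta\}$ for every $\delta>0$. On that set the square of the $\eta$ part is $O_\P(\delta^2)+o_\P(1)$, by \eqref{A2}. So the cross term tends to zero. \qed

\section{Proofs of the main results}\label{sec-proof}

We shall use the identity
\begin{equation}\label{lin}
\cN(\mu,\varphi)-\cN(\omega,\varphi)=\<\eta,u\cdot\nabla\varphi\>+\<\omega,\nabla\varphi\cdot K*\eta\>+\cN(\eta,\varphi).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm-rate}]
Here $N$ and $\ell$ are arbitrary. Let $m'=3m+4$. Define $g'$, $E'$ and $I'$ like $g_1$, $E_1$ and $I_1$, with $m'$ in place of $m$. The function $\varphi=g'*\eta$ satisfies $\|\nabla\varphi\|_{H^{m'}}^2=E'$, and so $[\nabla\varphi]\le C\sqrt{E'}$.

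The first term of \eqref{lin} is at most $CE'$, by Lemma \ref{lem-comm} with $m'$ in place of $m$. The second is at most $\|\omega\nabla\varphi\|_{H^{m'}}\|K*\eta\|_{H^{-m'}}\le CE'$. The third is at most $C\sqrt{E'}(E_{r_2}+r_2^2)$, by Lemma \ref{lem-comm}. The bracket of $M(\varphi)$ has density at most $E'I'$, by the Cauchy-Schwarz inequality. Hence $Y=(E'+\gamma^2)^{1/2}$ satisfies
\[
\d Y\le C\big(Y+E_{r_2}+r_2^2+I'/\gamma\big)\d t+\d M',\qquad \d\<M'\>\le I'\d t .
\]
By \eqref{Ir}, $\E\int_0^TI'\d t\le C\gamma^2$. Also $\E Y_0\le C\gamma$. The Burkholder-Davis-Gundy inequality, \eqref{A3} and Gr\"onwall's lemma give
\begin{equation}\label{Y}
\E\sup_{t\le\tau}Y_t\le C\gamma .
\end{equation}
For $s=m'+1$ we have $\|\eta\|_{H^{-s}}\le Y\wedge C$. Since $\P(\tau<T)\le C\gamma^{4/3}$ by \eqref{stop}, the upper bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-clt}]
Given $t_0\le T$ and a Schwartz function $\phi$, let $(\phi_t)_{t\le t_0}$ solve the linear parabolic equation
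\begin{equation}\label{dual}
-\partial_t\phi_t=\nu\Delta\phi_t+u_t\cdot\nabla\phi_t-\int K(\cdot-y)\cdot\nabla\phi_t(y)\,\omega_t(y)\,\d y,\qquad \phi_{t_0}=\phi .
\end{equation}
The solution is smooth and bounded, and $\nabla\phi_t\in H^j$ for every $j$, uniformly in $t$. By It\^o's formula and \eqref{lin},
\[
\<\eta_{t_0},\phi\>=\<\eta_0,\phi_0\>+\int_0^{t_0}\cN(\eta_t,\phi_t)\,\d t+\int_0^{t_0}\<\mu_t,\nabla\phi_t\cdot W_\ell(\d t)\> .
\]
The middle term is $O_\P(\gamma^{1+\iota})$, by Lemma \ref{lem-comm}, \eqref{A3} and \eqref{stop}. The first term divided by $\gamma$ converges by the classical central limit theorem.

Proposition \ref{prop-cov} holds on every time interval $[0,t]$. So the bracket of the last term divided by $\gamma$ converges in probability to the deterministic bracket of the noise in \eqref{SPDE}. The martingale central limit theorem shows that this term is asymptotically Gaussian and independent of the initial data. The same argument applies to linear combinations over several $(t_0,\phi)$, which gives the finite dimensional distributions.

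For tightness, write the equation of $\gamma^{-1}\<\eta_t,\phi\>$ for a fixed $\phi$. The linear part of the drift is bounded by $CY/\gamma$, which is $O_\P(1)$ uniformly in time by \eqref{Y}. The nonlinear part tends to zero in $L^1(0,T)$, and the martingale converges in law. So these real processes are tight, and Mitoma's theorem \cite{Mit} gives tightness in $C([0,T];\mathcal S')$.
\end{proof}

\begin{proof}[Proof of the optimality in Theorem \ref{thm-rate}]
Pass to a subsequence along which $1/(N\gamma^2)$ converges. Choose a Schwartz function $\phi$ with $\nabla^\perp\omega_T\cdot\nabla\phi\not\equiv0$. Then $\int\omega_T|\nabla\phi|^2>0$ and $\mathcal Q_T(\nabla\phi)>0$. By Theorem \ref{thm-clt}, $\gamma^{-1}\<\eta_T,\phi\>$ converges to a nondegenerate Gaussian variable. Fatou's lemma finishes the proof.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem-pairs}}\label{app}

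For $D\subset\R^2$ and $d\le1$, let $\cP_d(D)=\iint\one_D(y)\one_{\{|x-y|\le d\}}\d\mu\,\d\mu$. Let $D^d$ be the $4d$-neighbourhood of $D$. By \eqref{cells},
\begin{equation}\label{count}
\cP_d(D)\le C_0d^2\big(1\wedge|D^d|+\|\eta\|_d^2\big).
\end{equation}
Constants other than $C_0$ may depend on $\Lambda$.

Suppose first that $N\ell^2\le1$. Keep only the diagonal in the term with $f_1$, and bound the term with $f_2$ by \eqref{count}. Since $Nr^2\le\eps^2\to0$, this proves the lemma.

From now on $N\ell^2\ge1$. As $\theta>0$, we have $\gamma^2\asymp1/N$ and $\ell^4\le C/N$, and $L:=\log(1/\ell)\asymp\log(1/\eps)$. We work on $\Omega_N$. A process is called \emph{negligible} if its integral over $I$ is $o_\P(1/N)$.

We shall apply It\^o's formula to a truncated logarithmic energy. The interaction is dangerous only near heavy clusters, which we remove by a cut-off. The cut-off is built from a function that decreases on average under the noise, so that the main error it creates has a favourable sign.

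\smallskip\noindent\textbf{Step 1. The cut-off.} With $s=|z|/\ell$, let
\[
\Upsilon(z)=(\eps^2+s^2)^{-1/2}e^{-\<s\>},\qquad Z=\Upsilon*\mu .
\]
Then $\|\Upsilon\|_1\le C\ell^2$, and $|\nabla^j\Upsilon|\le C((r+|z|)\wedge\ell)^{-j}\Upsilon$ for $j=1,2$. In particular $Z$ changes by a bounded factor over distances $O(r)$.

Let $\Theta(s)=-sb_L(s)\,\partial_s\Upsilon>0$. A direct computation gives
\[
\frac{s\Theta'}\Theta=2+\frac{sb_L'}{b_L}-\frac{3s^2}{\eps^2+s^2}+O(s^2).
\]
This is positive for $s$ below a constant independent of $\eps$, so $\cA_\ell\Upsilon\le0$ there. Hence, everywhere,
\begin{equation}\label{super}
\cA_\ell\Upsilon\le C\kappa_\ell .
\end{equation}

Put $Z_0=\ell^2\eps^{-1/4}$, $Z_1=\ell^2\eps^{-1/2}$ and $\sm=\eps Z_1=\ell^2\eps^{1/2}$. Choose a smooth nonincreasing function $\beta$, equal to $1$ below $\log Z_0$ and to $0$ above $\log Z_1$, with $|\beta^{(j)}|\le CL^{-j}$. Let $\tilde\psi=\psi\,\beta(\log Z)$. Let $\cG$ and $\cB$ be the $3\Lambda r$-neighbourhoods of $\{Z\le Z_1\}$ and $\{Z>Z_0\}$ respectively. Then
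\begin{gather}
\mu(B(y,3\Lambda r))\le C\sm,\qquad \mu(B(y,5\ell))\le CZ_1\qquad\text{for }y\in\cG,\label{good}\\
\sup_{B(y,2\Lambda r)}|\nabla^j\tilde\psi|\le C\one_\cG(y)\big(1+r^{-j}\one_\cB(y)\big),\qquad j\le2 .\label{weight}
\end{gather}
On $\cB^{2\Lambda r}$ we have $\Upsilon*\kappa_r*\mu\ge cZ_0$, whereas $\Upsilon*\kappa_r*\omega\le C\ell^2=o(Z_0)$. Chebyshev's and Young's inequalities give
\begin{equation}\label{bad}
|\cB^{2\Lambda r}|\le C\eps^{1/2}\|\eta\|_r^2 .
\end{equation}

Write $\cP=\cP_{2\Lambda r}$. Then $\cP(\cG)\le C\sm$ and $\cP(\cB)\le Cr^2\|\eta\|_r^2$. By Lemma \ref{lem-sub}, $\int_I\cP(\cB)\,\d t=O_\P(1/N)$. Using also $\ell^4\le C/N$, we see that
\begin{equation}\label{negl}
o(1)\,\cP(\cB)\qquad\text{and}\qquad\ell^2\sm L^2\big(1+\|\eta\|_r^2\big)\qquad\text{are negligible.}
\end{equation}

\smallskip\noindent\textbf{Step 2. The test function.} Let $\rho^2=2C_1\ell^2\sm$, where the constant $C_1$ is fixed in Step 4. Then $\rho/r=O(\ell\eps^{-3/4})$ is polynomially small in $\ell$. Fix a smooth radial function $\chi_1\ge0$, not identically zero, supported in $\{\frac12\le|z|\le1\}$. Define
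\[
e(z)=f_*\Big(1\wedge\frac{\rho^2}{|z|^2}\Big)f_1(z/r),\qquad \tilde f(z)=f(z/r)-e(z)+\delta\chi_1(z/r),
\]
where $\delta\le CL\rho^2/r^2$ is chosen so that $\int\tilde f=0$. The function $\tilde f$ is continuous, bounded by $3$, and supported in $\{\rho\le|z|\le\Lambda r\}$.

The integral of $\tilde f$ over $B(0,d)$ is nonnegative for every $d$. For $d\le r/2$ this holds because $\tilde f\ge0$ there. For $r/2\le d\le r$ the integral is at least $r^2(c-o(1))$. For $d\ge r$ it equals the integral of $f(\cdot/r)$, which is nonnegative.

Let $\Phi$ be the compactly supported radial function with
\[
-\Phi'(d)=\frac1{\ell^2d\,b_L(d/\ell)}\int_0^d\tilde f(s)\,s\,\d s .
\]
Then $\Phi\in C^2$ and $-\ell^2\cA_\ell\Phi=\tilde f$. Moreover,
\begin{equation}\label{Phi}
0\le\Phi\le CL\,\one_{\{|z|\le\Lambda r\}},\qquad |\nabla^j\Phi(z)|\le C|z|^{-j}\one_{\{\rho\le|z|\le\Lambda r\}}\quad\text{for } j=1,2,
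\end{equation}
and the constant in the derivative bounds does not depend on $\rho$. We apply It\^o's formula to
\[
\Psi_t=\ell^2\iint\psi(t,y)\,\beta(\log Z_t(y))\,\Phi(x-y)\,\d\mu_t\,\d\mu_t ,
\]
which vanishes at $t=0$ and $t=T$.

\smallskip\noindent\textbf{Step 3. The drift due to the noise.} Consider a pair $(x,y)=(X^i,X^j)$. The increment of the noise between two points at distance $d$ has intensity at most $C(1\wedge d/\ell)$. So the three factors in $\Psi$ have diffusion coefficients bounded respectively by $C$, $C\one_\cB(y)/(\ell L)$ and $C/\ell$. We go through the terms.

The drift of $\Phi$ gives $-\iint\tilde\psi(y)\tilde f(x-y)\,\d\mu\,\d\mu$. The drift of $\psi$ gives $O(\ell^2L\sm)$. The term with $\beta''$, and the covariations of $\beta$ with the other two factors, give $O(\cP(\cB)/L)$.

The covariation of $\psi$ and $\Phi$ has integrand $-\beta(\log Z(y))\nabla\psi(y)\cdot\ell^2\mathsf B((x-y)/\ell)\nabla\Phi(x-y)$. The kernel acting on $\nabla\psi$ is odd and $O(r)$. After symmetrization in $(x,y)$, this term is $O(r^2\sm+r\cP(\cB))$.

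There remains the term with $\beta'$. By \eqref{super} and concavity of the logarithm, the drift of $\log Z(X^j)$ due to the noise is at most $C\kappa_\ell*\mu/Z$. Since $\Phi\ge0$ and $-C/L\le\beta'\le0$, this term is bounded \emph{below} by
\[
-C\ell^2\int_{\{Z>Z_0\}}\frac{\kappa_\ell*\mu(y)}{Z(y)}\,\mu(B(y,\Lambda r))\,\mu(\d y).
\]
Let $A$ be a large constant. The region where $\kappa_\ell*\mu\le A$ contributes $O(\eps^{1/4}\cP(\cB))$. Elsewhere we use $\mu(B(y,\Lambda r))\le C\eps Z(y)$. On a square of side $\ell$ that meets $\{\kappa_\ell*\mu>A\}$, we have $\kappa_\ell*\mu\le2\kappa_\ell*\eta$. By \eqref{cells}, this region contributes $O(\eps\ell^2\|\eta\|_\ell^2)$, which is negligible by \eqref{A1}.

With \eqref{negl}, the drift due to the noise is at least $-\iint\tilde\psi\tilde f\,\d\mu\,\d\mu$, up to a negligible process.

\smallskip\noindent\textbf{Step 4. The drift due to the interaction.} The interaction acts on $\Psi$ through the measure inside $Z$ and through the two explicit integrations. By the bounds on $\nabla^j\Upsilon$ and \eqref{small},
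\[
|\cN(\mu,\Upsilon(y-\cdot))|\le C\gamma^{1/6}r^{-2}Z(y).
\]
So the first contribution is $O(\eps^{-2}\gamma^{1/6}\cP(\cB))$, which is negligible because $\varsigma\le\frac1{20}$. The second contribution is
\[
\ell^2\iiint\big(\nabla_1F(x,y)-\nabla_1F(x',y)\big)\cdot K(x-x')\,\d\mu\,\d\mu\,\d\mu,\qquad F(x,y)=\tfrac12\big(\tilde\psi(x)+\tilde\psi(y)\big)\Phi(x-y).
\]
Split $K=K'+K''$ with $K'=Kf_1(\cdot/r)$.

\emph{The far field.} Let $V=K''*\mu$. The corresponding term equals
\[
\ell^2\iint\Big[\tfrac12\big(\tilde\psi(x)+\tilde\psi(y)\big)\nabla\Phi(x-y)\cdot\big(V(x)-V(y)\big)+\Phi(x-y)\,V(y)\cdot\nabla\tilde\psi(y)\Big]\d\mu\,\d\mu .
\]
Both $|V(y)|$ and $\sup_{B(y,\Lambda r)}|\nabla V|$ are at most $C\,U(y)$, where $U(y)=1+\int(r^2+|x'-y|^2)^{-1}\mu(\d x')$. Summing \eqref{count} over dyadic scales gives $\int U\d\mu\le CL(1+\|\eta\|_r^2)$. Also $|V|\le C\gamma^{1/6}/r$ by \eqref{small}. By \eqref{good}, \eqref{weight} and \eqref{Phi}, the far field term is at most
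\[
C\ell^2\sm L^2\big(1+\|\eta\|_r^2\big)+CL\eps^{-2}\gamma^{1/6}\cP(\cB)
\]
in absolute value, so it is negligible.

\emph{The near field.} Write $F=\tilde\psi(y)\Phi(x-y)+F'$. By \eqref{weight} and \eqref{Phi},
\[
|\nabla_1^2F'|\le C\one_\cG(y)\big(\rho^{-1}+\one_\cB(y)\,(Lr^{-2}+r^{-1}\rho^{-1})\big).
\]
Only $x,x'\in B(y,2\Lambda r)$ contribute. Using \eqref{good} and $\ell^2\sm\asymp\rho^2$, the term with $F'$ is $O(\rho\,\sm)+o(1)\cP(\cB)$. It is negligible, as $\rho\le\ell^2$.

For the main part, put $H(d)=d^{-2}\one_{\{\rho\le d\le2\Lambda r\}}$, $d=|x-y|$ and $d'=|x'-y|$. Then
\[
\frac{|\nabla\Phi(x-y)-\nabla\Phi(x'-y)|}{|x-x'|}\le C\big(H(d)+H(d')\big).
\]
Indeed, let $d'\le d$. If $|x-x'|\le d/2$, we use the bound on $\nabla^2\Phi$ along the segment. Otherwise we bound the two gradients separately. By \eqref{good}, the main part is therefore at most
\[
C_1\ell^2\sm\iint\tilde\psi(y)H(|x-y|)\,\d\mu\,\d\mu=\frac{\rho^2}2\iint\tilde\psi(y)H(|x-y|)\,\d\mu\,\d\mu
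\]
in absolute value, with a constant $C_1$ that does not depend on $\rho$. This fixes $C_1$.

\smallskip\noindent\textbf{Step 5. The martingale.} We show that its bracket is $o_\P(N^{-2})$, treating the three factors of $\Psi$ separately. The part due to $\psi$ has bracket density $O((\ell^2L\sm)^2)=o(\ell^8)$. The part due to $\beta$ has bracket density at most $C\ell^2\cP(\cG)\cP(\cB)\le C\ell^4\eps^{1/2}\cP(\cB)$.

In the part due to $\Phi$, write the increment of $W_\ell$ between $y$ and $x$ as an integral of $\nabla W_\ell$ along the segment. This part then takes the form $\ell^2\int\nabla W_\ell(\d t):\d\Xi$ for a matrix valued measure $\Xi$. By \eqref{Phi} and \eqref{good}, $\Xi$ has total variation at most $C\sm$, and its variation on any square of side $\ell$ is at most $CZ_1\sm=C\ell^4$. We have $|k|^2q\le C\<k\>^{-\alpha}$, and the Bessel kernel of order $\alpha>2$ is bounded and decays exponentially. So the bracket density is at most
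\[
C\ell^4\int\<\ell\xi\>^{-\alpha}|\hat\Xi|^2\,\db\xi\le C\ell^2\cdot\ell^4\cdot\sm=C\ell^8\eps^{1/2}.
\]
Since $\ell^4\le C/N$, all three brackets are $o_\P(N^{-2})$. The martingale is therefore $o_\P(1/N)$.

\smallskip\noindent\textbf{Step 6. Conclusion.} As $\Psi_T=\Psi_0$, Steps 3 to 5 give
\[
\int_I\iint\tilde\psi(y)\Big(\tilde f(x-y)+\frac{\rho^2}2H(|x-y|)\Big)\d\mu\,\d\mu\,\d t\ge-o_\P(1/N).
\]
Since $f_*\ge\frac34$, the definition of $\tilde f$ implies
\[
f(z/r)\ge\tilde f(z)+\frac{\rho^2}2H(|z|)+f_*\one_{\{z=0\}}-CL\frac{\rho^2}{r^2}\one_{\{|z|\le2\Lambda r\}} .
\]
By \eqref{count}, the last term contributes $O(L\rho^2(1+\|\eta\|_r^2))$, which is negligible by \eqref{negl}. Hence
\[
\int_I\iint\tilde\psi(y)f\Big(\frac{x-y}r\Big)\d\mu\,\d\mu\,\d t\ge\frac{f_*}N\int_I\<\mu,\tilde\psi\>\,\d t-o_\P(1/N).
\]

Finally, $\psi-\tilde\psi$ is nonnegative and supported in $\cB$. Keeping only the diagonal in the term with $f_1$, we get
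\[
\iint(\psi-\tilde\psi)(y)f\Big(\frac{x-y}r\Big)\d\mu\,\d\mu\ge\frac1N\<\mu,\psi-\tilde\psi\>-\|\psi\|_\infty\Lambda^{-2}\cP_{\Lambda r}(\cB).
\]
By \eqref{count} and \eqref{bad}, $\Lambda^{-2}\cP_{\Lambda r}(\cB)\le C_0r^2\|\eta\|_{\Lambda r}^2+C\eps^{1/2}r^2\|\eta\|_r^2$, and the second term is negligible by Lemma \ref{lem-sub}. Adding the two estimates proves the lemma. \qed

\end{document}
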